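\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scalar}[1]{\langle #1\rangle}

\begin{document}
\title{A sharp dimensional remainder in the Gaussian Poincar\'e-type inequality on the boundary of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poincar\'e-type inequality of Kolesnikov and Milman, which is the infinitesimal form of Ehrhard's inequality, is improved for every smooth convex body in $\R^n$. The remainder is governed by the Gaussian barycenter and has order $n^{-1/2}$, with an optimal leading constant. For origin-symmetric bodies we determine the best remainder up to a universal factor, for every dimension and every value of the measure. It agrees to this accuracy with the value predicted by Livshyts' conjectural symmetric Ehrhard inequality. Outside the window in which the ball and the slab exchange roles, the factor is $1+o(1)$.
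\end{abstract}

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\R^n$, $n\ge2$, and let $\varphi$ and $\Phi$ be the one-dimensional Gaussian density and distribution function. Denote by $\C^2_+$ the class of convex bodies with $C^2$ boundary and positive definite second fundamental form $\II$. For $K\in\C^2_+$, let $\nu$ be the outer unit normal, $H_\gamma=\tr\II-\scalar{x,\nu}$ the Gaussian mean-curvature, and $\gamma_{\partial K}$ the Gaussian boundary measure. For $f\in C^1(\partial K)$, put
\[
Q_K(f):=\int_{\partial K}\scalar{\II^{-1}\nabla_{\partial K}f,\nabla_{\partial K}f}\,d\gamma_{\partial K}-\int_{\partial K}H_\gamma f^2\,d\gamma_{\partial K}.
\]
We attach to $K$ the parameters
\[
t:=\Phi^{-1}(\gamma(K)),\qquad \xi:=\frac1{\varphi(t)}\int_K x\,d\gamma,\qquad \rho:=|\xi|,\qquad \eta:=1-\rho^2 .
\]
Among sets of a given measure, only half-spaces maximize $\rho$, and they have $\rho=1$. Thus $\eta\in(0,1]$, and $\eta=1$ whenever $K=-K$.

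Kolesnikov and Milman \cite[Theorem 1.1]{KM} proved that
\begin{equation}\label{eq:KM}
Q_K(f)\ge\frac{t}{\varphi(t)}\Big(\int_{\partial K}f\,d\gamma_{\partial K}\Big)^2 ,
\end{equation}
and that this is equivalent to Ehrhard's inequality \cite{Eh} for convex sets. The coefficient equals $-(\log I_\gamma)'(\gamma(K))$, where $I_\gamma=\varphi\circ\Phi^{-1}$. Our main result enlarges it for every body. We write $t_\pm=\max(\pm t,0)$.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is a constant $C_\eps$, depending only on $\eps$, such that for all $n\ge2$, $K\in\C^2_+$ and $f\in C^1(\partial K)$:
\begin{equation}\label{eq:main}
Q_K(f)\ge\frac{t+r}{\varphi(t)}\Big(\int_{\partial K}f\,d\gamma_{\partial K}\Big)^2,\qquad
r=r(t,\eta):=\frac{\eta^{3/2}}{(1+\eps)\,3\sqrt{2n}+C_\eps(1+t_-+t_+^3)} .
\end{equation}
\end{thm}

Translated Euclidean balls show that the leading term $\eta^{3/2}/(3\sqrt{2n})$ is optimal near every given $(t,\eta)$. The orders of $t_-$ and $t_+^3$ are optimal as well; see Section \ref{sec:remarks}. The choice $f\equiv1$ improves the mean-curvature inequality of \cite{KM}:

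\begin{cor}[Gaussian mean-curvature inequality]
For every $K\in\C^2_+$,
\[
\int_{\partial K}H_\gamma\,d\gamma_{\partial K}\le-\frac{t+r}{\varphi(t)}\,\gamma_{\partial K}(\partial K)^2 .
\]
\end{cor}

Theorem \ref{thm:main} also integrates to a statement which needs no smoothness.

\begin{cor}[Ehrhard's inequality with a remainder]
Let $K,L$ be convex bodies, $K_s=(1-s)K+sL$ and $u(s)=\Phi^{-1}(\gamma(K_s))$. Then, in the sense of distributions on $(0,1)$,
\[
u''\le-r\big(u,\eta(K_s)\big)\,(u')^2 .
\]
In particular, if $K$ and $L$ are origin-symmetric, then $\chi\circ u$ is concave, where $\chi$ is any increasing solution of $\chi''=r(\cdot,1)\chi'$.
\end{cor}
\begin{proof}
For smooth bodies this is \eqref{eq:main} in the form \eqref{eq:gdef} below. Under Hausdorff approximation the concave functions $u$ converge, so their derivatives converge almost everywhere and locally boundedly. The factor $r$ converges as well.
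\end{proof}

\subsection{Symmetric sets}

Let $g(K)$ be the largest number $r$ for which the inequality in \eqref{eq:main} holds for all $f$. Thus \eqref{eq:KM} says that $g(K)\ge0$. The optimal remainder for symmetric bodies is
\[
\Delta_n(t):=\inf\{g(K)\;;\;K=-K\in\C^2_+,\ \gamma(K)=\Phi(t)\}.
\]
For $1\le k\le n$, let $R_k(t)$ be the radius of the round cylinder $RB_2^k\times\R^{n-k}$ of measure $\Phi(t)$, and set $g_k:=R_k''/R_k'$. Dilating ellipsoids which approximate these cylinders shows that $\Delta_n\le\min_kg_k$. Livshyts \cite[Conjectures 1 and 2]{Li} conjectured an optimal symmetric version of Ehrhard's inequality. In our notation, her inequality is the assertion that
\begin{equation}\label{eq:conj}
\Delta_n(t)=\min_{1\le k\le n}g_k(t).
\end{equation}

\begin{thm}\label{thm:sym}
Set $d_n(t):=(\sqrt n+t_+^3)^{-1}+t_-/n$.
\begin{enumerate}
\item There are universal constants $c,C>0$ such that for all $n\ge2$ and $t\in\R$:
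\[
c\,d_n(t)\le\Delta_n(t)\le\min(g_1(t),g_n(t))\le C\,d_n(t).
\]
\item Consider any sequence of pairs $(n,t)$ with $n+|t|\to\infty$. If $t_+/n^{1/6}\to0$, then $\Delta_n(t)\sim g_n(t)$. If $t/n^{1/6}\to+\infty$, then $\Delta_n(t)\sim g_1(t)\sim 2\log2/t^3$.
\end{enumerate}
\end{thm}

For example, as $n\to\infty$ the ball is asymptotically extremal uniformly over all measures $\gamma(K)\le1/2$, and $\Delta_n(t)\sim1/(3\sqrt{2n})$ for each fixed $t$. We do not prove the exact identity \eqref{eq:conj}.

\subsection{Comparison with Previous Results}

Shenfeld and van Handel \cite{SvH} determined the equality cases of Ehrhard's inequality, without a quantitative remainder. Improvements for symmetric sets are usually expressed through the concavity power of $K$, which in our notation is
\[
p(K)=1+\frac{\Phi(t)}{\varphi(t)}\,\big(t+g(K)\big).
\]
Following Kolesnikov and Livshyts \cite{KL}, Eskenazis and Moschidis \cite{EM} proved that $\gamma^{1/n}$ is concave along Minkowski combinations of symmetric convex sets, that is, $p\ge1/n$. This improves on \eqref{eq:KM} only when $t\le-c\sqrt n$. Livshyts \cite{Li} obtained a body-dependent bound on $p(K)$ which is an equality for round cylinders, and also a bound in terms of $n$ and $\gamma(K)$ alone. For fixed $\gamma(K)$ the latter tends to $0$ as $n\to\infty$, so it is eventually weaker than \eqref{eq:KM}.

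The $1/n$-concavity has recently been extended to sets with arbitrary barycenters, by Han--Zhu and Ammari (see \cite{Am}), and to Gaussian measures with different covariances \cite{MNT,Am}. We know of no earlier improvement of \eqref{eq:KM} in terms of $n$ and $\gamma(K)$ for symmetric bodies of fixed measure in high dimension. The recently announced logarithmic Brunn--Minkowski inequality \cite{OA} is not used here.

Our proof descends from Borell's maximum principle for $\Phi^{-1}$ of a heat flow \cite{Bo}; see also \cite{vH,SvH}. The parameter $\eta$ and its evolution appear in the stability theory of Gaussian isoperimetry \cite{MN,El,BBJ}, and varying the covariance is in the spirit of stochastic localization \cite{El2}. The additional ingredient is an identity, obtained from dilations, for the trace of a matrix $\Xi$ of third derivatives at the extremal point. The maximum principle bounds the same trace by a multiple of $\tr A^{3/2}$, where $A$ is a matrix of second moments of $K$. It then remains to estimate $A$.

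\section{A Comparison Principle}\label{sec:comp}

By approximating $h_K$ in $C^2$ and $f\circ\nu^{-1}$ in $C^1$, it suffices to treat smooth $K$ and $f$. Here $h_K$ is the support function. For small $\zeta\in C^\infty(S^{n-1})$, let $K_\zeta$ be the body with support function $h_K+\zeta$. Let $\ell$ and $-D$ be the first and second differentials of $\zeta\mapsto\Phi^{-1}(\gamma(K_\zeta))$ at $0$. With $f=\zeta\circ\nu$, the first two derivatives of $s\mapsto\gamma(K_{s\zeta})$ at $0$ are $\int f\,d\gamma_{\partial K}$ and $-Q_K(f)$ \cite{Co,KM}. Hence $D(\zeta,\zeta)=Q_K(f)/\varphi(t)-t\,\ell(\zeta)^2$, and
\begin{equation}\label{eq:gdef}
g(K)=\inf\{D(\zeta,\zeta)\;;\;\ell(\zeta)=1\}.
\end{equation}
We use two facts from \cite{KM}. The first is \eqref{eq:KM}, which says that $D\ge0$. The second is that $D$ is positive definite on $\ker\ell$. Indeed, if $\int f\,d\gamma_{\partial K}=0$, the proof of \cite[Theorem 3.1]{KM} gives $Q_K(f)\ge\int_K(\|\nabla^2w\|_{HS}^2+|\nabla w|^2)\,d\gamma$, where $\Delta w=\scalar{x,\nabla w}$ in $K$ and $w_\nu=f$.

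The gradient of $x\mapsto\Phi^{-1}(\gamma(K-x))$ at $0$ is $\xi$. Denote its Hessian at $0$ by $-A$. Then $A\ge0$, because $D\ge0$, and
\begin{equation}\label{eq:A}
\int_K(I-x\otimes x)\,d\gamma=\varphi(t)\,(A+t\,\xi\otimes\xi).
\end{equation}
We write $\|A\|$ for the operator norm.

\begin{prop}\label{prop:comp}
Let $\Psi\in C^2(\R\times(0,1])$ satisfy $\Psi_\eta\ge0$, and assume that $\{\Psi\ge\mu\}$ is compact for each $\mu>0$. Given a positive function $\beta(t,\eta)$, define on $\{\Psi>0\}$:
\begin{align*}
m&:=\Psi_\eta+\rho^2(\beta-2\Psi_{\eta\eta})_+,\qquad c_1:=4\Psi\Psi_\eta+2|\Psi_{t\eta}|,\\
c_0&:=\tfrac32\Psi+t_-\Psi^2+2\Psi|\Psi_t|+\tfrac12|t\Psi_t|+\tfrac12|\Psi_{tt}|,\qquad c_2:=c_0+\frac{c_1^2}{4\beta},\\
E&:=|\Psi_t|+2\Psi_\eta\|A\|+\sqrt{c_2\|A\|}.
\end{align*}
Suppose that for some $\sigma>0$, every smooth $K\in\C^2_+$ with $\Psi(t,\eta)>0$ satisfies
\begin{equation}\label{eq:test}
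\sqrt m\,\tr A^{3/2}+E\le\eta-t_-\Psi\rho^2-\sigma\eta .
\end{equation}
Then $g(K)\ge\Psi(t,\eta)$ for all $K\in\C^2_+$.
\end{prop}

\begin{proof}
\emph{Step 1: a contact point.} If the claim fails, there are a smooth $K$, a smooth $\zeta_1$ and $\mu>0$ with $\ell(\zeta_1)=1$ and $D(\zeta_1,\zeta_1)<\Psi(t,\eta)-\mu$. Let $\F$ be the span of $\zeta_1$, $h_K$ and the linear functions $\hat y:=-\scalar{y,\cdot}$, $y\in\R^n$. For $x\in\R^n$, $\Sigma>0$ and small $\zeta\in\F$, consider the smooth function
\[
u(x,\Sigma,\zeta):=\Phi^{-1}\big(\gamma(\Sigma^{-1/2}(K_\zeta-x))\big).
\]
Its first two differentials in $\zeta$ at $0$ define $\ell$ and $-D$, now depending on $(x,\Sigma)$. Affine maps respect Minkowski combinations. So these are the forms attached to the body $\Sigma^{-1/2}(K-x)$, whose parameters are $t=u$ and $\eta=1-\scalar{\Sigma\nabla u,\nabla u}$. Here $\nabla$ acts on $x$.

Fix $\delta>0$ and minimize
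\[
D(\zeta,\zeta)-\Psi(u,\eta)-\delta\log\det\Sigma\quad\text{over}\quad x\in\R^n,\quad 0<\Sigma\le I,\quad \zeta\in\F,\quad \ell(\zeta)=1 .
\]
The infimum is less than $-\mu$. Wherever the expression is at most $-\mu$, the pair $(u,\eta)$ lies in the compact set $\{\Psi\ge\mu\}$, $\det\Sigma$ is bounded away from $0$, and $D(\zeta,\zeta)$ is bounded. Then $x$ is bounded, because $K$ is bounded. Also $\zeta$ is bounded, because $D$ is positive definite on $\ker\ell$. Hence the minimum is attained.

After an affine change of coordinates we may assume that it is attained at $(0,I,\zeta_0)$. The space $\F$ still contains $h_K$ and the linear functions, and all $0<\Sigma\le I$ remain admissible. From now on $t,\xi,\rho,\eta,A$ refer to this new body. For a suitable constant, put
\[
\psi:=\Psi(u,\eta)+\delta\log\det\Sigma-\mathrm{const},\qquad N:=D-\psi\,\ell\otimes\ell .
\]
Then $N\ge0$ on $\F$ for all admissible $(x,\Sigma)$, and $N(\zeta_0,\zeta_0)=0$ at $(0,I)$. Moreover $g:=\psi(0,I)=D(\zeta_0,\zeta_0)$ satisfies $0\le g\le\Psi(t,\eta)$. Below, $\ell$ and $D$ without arguments stand for the functions $\ell(\zeta_0)$ and $D(\zeta_0,\zeta_0)$ of $(x,\Sigma)$.

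\medskip
\emph{Step 2: the heat equation.} For $\omega\in\R^n$, let a subscript $\omega$ denote the derivative in $x$ along $\omega$, and let $\partial^\omega$ denote the derivative in $\Sigma$ along $\omega\otimes\omega$. Since $\Phi(u)$ is the convolution of $1_{K_\zeta}$ with the Gaussian density of covariance $\Sigma$,
\begin{equation}\label{eq:heat}
\partial^\omega u=\tfrac12u_{\omega\omega}-\tfrac12u\,u_\omega^2 .
\end{equation}
Set $LF:=\frac12F_{\omega\omega}-\partial^\omega F-u\,u_\omega F_\omega$. Differentiating \eqref{eq:heat} gives
\begin{equation}\label{eq:L}
\begin{gathered}
Lu=-\tfrac12u\,u_\omega^2,\qquad L\nabla u=\tfrac12u_\omega^2\nabla u,\qquad L\ell=\tfrac12u_\omega^2\,\ell,\\
LD=\tfrac12u_\omega^2D-2\ell\,u_\omega\ell_\omega-u\,\ell_\omega^2 .
\end{gathered}
\end{equation}
Write $\xi_\omega=\scalar{\xi,\omega}$ and $a_\omega=\scalar{A\xi,\omega}$. At $(0,I)$ we have $\eta_\omega=2a_\omega$ and $L\eta=\eta\xi_\omega^2-|A\omega|^2$. Therefore
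\begin{equation}\label{eq:psi}
\begin{aligned}
\psi_\omega&=\Psi_t\xi_\omega+2\Psi_\eta a_\omega,\\
L\psi&=\tfrac12(\Psi_{tt}-t\Psi_t)\xi_\omega^2+\Psi_\eta(\eta\xi_\omega^2-|A\omega|^2)+2\Psi_{t\eta}\xi_\omega a_\omega+2\Psi_{\eta\eta}a_\omega^2-\delta|\omega|^2 .
\end{aligned}
\end{equation}

\medskip
\emph{Step 3: a trace identity.} At $(0,I)$ we have $N(\zeta_0,\cdot)=0$ on $\F$. We test this against translations and dilations. Since $u(x,\Sigma,\zeta+\hat y)=u(x+y,\Sigma,\zeta)$, we have everywhere
\begin{equation}\label{eq:Ny}
N(\zeta_0,\hat y)=-\scalar{\nabla\ell+\psi\,\ell\,\nabla u,\,y}.
\end{equation}
Thus $\nabla\ell=-g\xi$ at $(0,I)$. Next, differentiate the scaling relation
\[
u(0,I,ah_K+s\zeta_0)=u\big(0,(1+a)^{-2}I,\,s\zeta_0/(1+a)\big)
\]
at $a=s=0$, and use \eqref{eq:heat} summed over an orthonormal basis. This gives
\[
\ell(h_K)=\tr A+t\rho^2,\qquad D(\zeta_0,h_K)=1+\Delta\ell-\rho^2-2t\scalar{\xi,\nabla\ell}.
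\]
So the equation $N(\zeta_0,h_K)=0$ reads $\Delta\ell=g\tr A-\eta-tg\rho^2$.

Define a matrix $\Xi$ by $\scalar{\Xi\omega,y}:=N(\zeta_0,\hat y)_\omega$ at $(0,I)$. By \eqref{eq:Ny},
\[
\Xi\omega=-\nabla^2\ell\,\omega-\psi_\omega\xi+g^2\xi_\omega\xi+gA\omega .
\]
Consequently,
\begin{equation}\label{eq:trace}
\tr\Xi=\eta+(tg+g^2)\rho^2-\scalar{\nabla\psi,\xi}\ge\eta-t_-\Psi\rho^2-|\Psi_t|-2\Psi_\eta\|A\| .
\end{equation}

\medskip
\emph{Step 4: the second-order condition.} Evaluate $N(\zeta_0+s\hat y,\zeta_0+s\hat y)\ge0$ at $x=s\omega$, $\Sigma=I-s^2\omega\otimes\omega$. The terms of order $1$ and $s$ vanish. The term of order $s^2$ gives
\[
P(\omega)+2\scalar{\Xi\omega,y}+N(\hat y,\hat y)\ge0,\qquad P(\omega):=L(D-\psi\ell^2).
\]
Since $N(\hat y,\hat y)\le\scalar{Ay,y}$, it follows that $\scalar{\Xi\omega,y}^2\le P(\omega)\scalar{Ay,y}$.

We compute $P$ from \eqref{eq:L}, the relation $\ell_\omega=-g\xi_\omega$, the product rule $L(FG)=F\,LG+G\,LF+F_\omega G_\omega$, and \eqref{eq:psi}:
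\begin{align*}
P(\omega)&=(\tfrac32g-tg^2-g^3)\xi_\omega^2+2g\xi_\omega\psi_\omega-L\psi\\
&\le\Psi_\eta|A\omega|^2-2\Psi_{\eta\eta}a_\omega^2+c_1|\xi_\omega a_\omega|+c_0\xi_\omega^2+\delta|\omega|^2\\
&\le m|A\omega|^2+c_2\xi_\omega^2+\delta|\omega|^2 .
\end{align*}
The last step uses $c_1|\xi_\omega a_\omega|\le\beta a_\omega^2+c_1^2\xi_\omega^2/(4\beta)$ and $a_\omega^2\le\rho^2|A\omega|^2$.

Let $W\omega:=(\sqrt m\,A\omega,\sqrt{c_2}\,\xi_\omega,\sqrt\delta\,\omega)\in\R^{2n+1}$. We have shown that $|\scalar{\Xi\omega,y}|\le|W\omega|\,|A^{1/2}y|$. Hence $\Xi=A^{1/2}UW$ for some linear map $U$ with $\|U\|\le1$, and $\tr\Xi$ is at most the nuclear norm of $WA^{1/2}$. Estimating its three blocks separately,
\[
\tr\Xi\le\sqrt m\,\tr A^{3/2}+\sqrt{c_2\|A\|}+\sqrt\delta\,\tr A^{1/2}.
\]
Together with \eqref{eq:trace} and \eqref{eq:test}, this yields $\sigma\eta\le\sqrt\delta\,\tr A^{1/2}$. But $(t,\eta)$ lies in the compact set $\{\Psi\ge\mu\}$, which does not depend on $\delta$, and $A$ is then bounded by \eqref{eq:A}. For small $\delta$ this is a contradiction.
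\end{proof}

\section{Second Moments}\label{sec:moments}

The estimates of this section are variants of Talagrand's level-two inequality \cite{Ta}. We need them with a sharp constant, and with a right-hand side which vanishes for half-spaces.

Fix a convex body $K$ and a unit vector $e$ with $\xi=\rho e$. Let $\lambda_1\ge\dots\ge\lambda_{n-1}\ge0$ be the eigenvalues of the compression of $A$ to $e^\perp$. Let $x_1,\dots,x_{n-1}$ be the corresponding coordinates, and let $y=\scalar{x,e}$.

\begin{lem}\label{lem:test}
For $\eps\in(0,1)$ and $S>0$ there is $c=c(\eps,S)>0$ with the following property. If $0\le d_i\le c/(1+t_+)$ and $s^2:=\frac12\sum d_i^2\le S$, then
\[
\rho+\tfrac12\sum d_i\lambda_i\le\sqrt{1+(1+\eps)s^2}.
\]
\end{lem}

\begin{proof}
Let $Y_0=\frac12\sum d_i(1-x_i^2)$. By \eqref{eq:A}, the left-hand side equals $Z/\varphi(t)$, where $Z=\int_K(y+Y_0)\,d\gamma$. Put $w=-|t|$. Put $Y=Y_0$ if $t\le0$, and $Y=-Y_0$ if $t>0$; in the second case we write $Z=\int_{K^c}(-y+Y)\,d\gamma$. In both cases we integrate over a set of measure $\Phi(w)$. So for every $a\in\R$,
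\begin{equation}\label{eq:bathtub}
Z\le a\Phi(w)+\E J(Y-a),\qquad J(z):=\E(y+z)_+=\varphi(z)+z\Phi(z).
\end{equation}
We first treat $|t|\ge T$, for a large $T=T(\eps,S)$. Here $o(1)$ refers to $T\to\infty$.

Let $\sigma^2=1+(1+\eps/2)s^2$, $z=w/\sigma$ and $\lambda=\Phi(z)/J(z)=(1+o(1))|z|$. For $0\le q<1$ and a standard Gaussian variable $X$,
\[
\log\E e^{q(X^2-1)/2}\le\frac{q^2}{4(1-q)},
\]
while $\log\E e^{q(1-X^2)/2}\le q^2/4$ for all $q\ge0$. Hence $\log\E e^{\lambda Y}\le\lambda^2(\sigma^2-1)/2$ if $c$ is small. Since $J$ is log-concave,
\[
\E J(Y-a)\le J(z)\exp\big(-\lambda(a+z)+\lambda^2(\sigma^2-1)/2\big).
\]
Choose $a$ so that the right-hand side equals $\Phi(w)/\lambda$. Then \eqref{eq:bathtub} becomes
\[
\frac Z{\Phi(w)}\le F(z)+\frac{\lambda(\sigma^2-1)}2,\qquad F(v):=-v+\frac{J(v)}{\Phi(v)}\Big(1+\log\frac{\Phi(v)}{\Phi(w)}\Big).
\]
We have $F(w)=\varphi(w)/\Phi(w)\ge|w|$. For $v\in[w,z]$, the usual expansion of the Gaussian tail gives
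\[
F'(v)=\Big(1-\frac{J\varphi}{\Phi^2}(v)\Big)\log\frac{\Phi(v)}{\Phi(w)}=(1+o(1))\,\frac{w^2-v^2}{2v^2}.
\]
Thus $F(z)-F(w)=(1+o(1))|w|(\sigma+\sigma^{-1}-2)/2$. Also $\lambda(\sigma^2-1)/2=(1+o(1))|w|(\sigma-\sigma^{-1})/2$. Adding these,
\[
Z/\varphi(t)\le1+(1+o(1))(\sigma-1).
\]
As $s^2\le S$, this proves the claim once $T$ is large enough.

Now fix such a $T$ and let $|t|\le T$. Replace the summands of $Y$ one at a time by centered Gaussian variables of the same variance. Since $J'''$ is bounded, this changes $\E J(Y-a)$ by at most $C\sum d_i^3\le2Ccs^2$. Taking $a=-w\sqrt{1+s^2}$ in \eqref{eq:bathtub}, we get $Z\le\varphi(t)\sqrt{1+s^2}+2Ccs^2$. It remains to take $c$ small in terms of $\eps$, $S$ and $T$.
\end{proof}

\begin{lem}\label{lem:A}
Let $\alpha_1\ge\dots\ge\alpha_n\ge0$ be the eigenvalues of $A$. There is a universal $C$, and for every $\eps\in(0,1)$ there are $c_\eps\in(0,1]$ and $C_\eps$, such that with $\delta=c_\eps/(1+t_+)$:
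\begin{gather}
\sum_{i\ge2}\alpha_i\min(\alpha_i,\delta)\le2(1+\eps)\eta,\label{eq:huber}\\
\|A\|\le C(1+t_+)\sqrt\eta,\label{eq:op}\\
\tr A^{3/2}\le\eta^{3/4}\Big((2+2\eps)^{3/4}n^{1/4}+C_\eps(1+t_+)^{3/2}\Big).\label{eq:32}
\end{gather}
\end{lem}

\begin{proof}
We claim that $\sum\lambda_i\min(\lambda_i,\delta)\le2(1+\eps)\eta$. This gives \eqref{eq:huber}, since $\alpha_{i+1}\le\lambda_i$ by interlacing. If the claim fails, choose $0\le\mu_i\le\min(\lambda_i,\delta)$ with $\sum\lambda_i\mu_i=2(1+\eps)\eta$. Put
\[
\vartheta=\frac{1+\eps/2}{1+\eps},\qquad a=\frac1{\rho+\frac12\sqrt{1-\vartheta}},\qquad d_i=\frac{a\mu_i}{1+\eps}.
\]
Then $a$ is bounded in terms of $\eps$, and $s^2\le a^2\eta/(1+\eps)$. If $c_\eps$ is small, Lemma \ref{lem:test} with $\eps/2$ gives $\rho+a\eta\le\sqrt{1+\vartheta a^2\eta}$. Squaring and dividing by $\eta$, we get $(1-\vartheta)a^2\le(1-\rho a)^2$. This contradicts the choice of $a$.

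In particular $\lambda_1\le C(1+t_+)\sqrt\eta$. Since $A\ge0$, we have $\|A\|\le\lambda_1+A_{ee}$ with $A_{ee}=\scalar{Ae,e}$. To bound $A_{ee}$, let $H=\{y>-t\}$, which has the same measure as $K$, and let $d\mu=(1_H-1_K)(y+t)\,d\gamma$. Then $0\le d\mu\le|y+t|\,d\gamma$, the total mass of $\mu$ is $\varphi(t)(1-\rho)$, and by \eqref{eq:A},
\[
A_{ee}=t\eta+\frac1{\varphi(t)}\int(y-t)\,d\mu .
\]
For $M\ge1$ we use $y-t\le2t_-+M+(y-|t|-M)_+$. The last term contributes to $A_{ee}$ at most
\[
\int_M^\infty z(2|t|+z)e^{-|t|z-z^2/2}\,dz\le\int_M^\infty2e^{-z^2/4}\,dz\le\frac CM .
\]
The choice $M=(1-\rho)^{-1/2}$ gives
\[
A_{ee}\le t_+\eta+t_-(1-\rho)^2+C\sqrt\eta .
\]
This suffices for $t\ge0$. For $t<0$, put $\lambda=\varphi(t)/\Phi(t)\ge|t|$. By \eqref{eq:A}, the measure $\gamma$ conditioned on $K$ has mean $\lambda\xi$ and covariance
\begin{equation}\label{eq:cov}
0<I-\lambda A-\lambda(\lambda+t)\,\xi\otimes\xi\le I-|t|A .
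\end{equation}
So $A_{ee}\le1/|t|$ as well. Since $\min(|t|(1-\rho)^2,1/|t|)\le1-\rho$, \eqref{eq:op} follows.

For \eqref{eq:32}, bound $\alpha_1$ by \eqref{eq:op}. By \eqref{eq:huber} and H\"older's inequality, the other eigenvalues which are at most $\delta$ contribute at most $n^{1/4}(2(1+\eps)\eta)^{3/4}$. The remaining ones have sum at most $4\eta/\delta$, so they contribute at most $(4\eta/\delta)^{3/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\eps\in(0,1)$, and let $M\ge1$ be a large constant, to be chosen in terms of $\eps$. We apply Proposition \ref{prop:comp} with
\[
\Psi=\kappa(t)\,\eta^{3/2},\qquad \frac1{\kappa(t)}=(1+2\eps)\,3\sqrt{2n}+M\big(\sqrt{1+t^2}+t_+^3\big),\qquad \beta=2\Psi_{\eta\eta}.
\]
The regularity and compactness assumptions clearly hold. With a universal $C$,
\[
|\kappa'|+|t\kappa'|+|\kappa''|\le C\kappa,\qquad \kappa\cdot\big(t_-+(1+t_+)^3\big)\le C/M .
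\]
Therefore $m=\frac32\kappa\sqrt\eta$, $c_1\le C\kappa\sqrt\eta$ and $c_2\le C\kappa\eta^{3/2}$. By \eqref{eq:op},
\[
E+t_-\Psi\rho^2\le C\eta/\sqrt M .
\]
By \eqref{eq:32} and the identity $\frac32\cdot2^{3/2}\sqrt n=3\sqrt{2n}$,
\[
\sqrt m\,\tr A^{3/2}\le\eta\Big(\frac{(1+\eps)^{3/4}}{\sqrt{1+2\eps}}+\frac{C'_\eps}{\sqrt M}\Big).
\]
Since $(1+\eps)^{3/2}<1+2\eps$, condition \eqref{eq:test} holds when $M$ is large enough. Hence $g(K)\ge\kappa(t)\eta^{3/2}$, which is the theorem with $2\eps$ in place of $\eps$. \qed

\section{Proof of Theorem \ref{thm:sym}}

We first compute the remainders of the ball and of the slab. We then match them from below by two further choices of $\Psi$.

\subsection{Balls and slabs}

Let $\Theta:\R\to(0,\infty)$ be the smooth increasing solution of $\Theta^2-1-2\log\Theta=z^2$. Then $\Theta'=z\Theta/(\Theta^2-1)$, and
\[
B(z):=\frac{\Theta''(z)}{\Theta'(z)}=\frac1z-z\,\frac{\Theta^2+1}{(\Theta^2-1)^2}.
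\]
From $\Theta=1+z/\sqrt2+z^2/12+O(z^3)$ we get $B(0)=1/(3\sqrt2)$. The formula for $B$ shows that $B'$ is bounded on $\R$ and that $B(z)\sim|z|$ as $z\to-\infty$. Also $B>0$ on $(-\infty,0)$, as will be seen in the proof of Lemma \ref{lem:LD}.

\begin{lem}\label{lem:models}
\begin{enumerate}
\item $g_1(t)\sim2\log2/t^3$ as $t\to+\infty$.
\item For fixed $n$, $g_n(t)\sim|t|/n$ as $t\to-\infty$.
\item As $n\to\infty$, $g_n(t)\sim n^{-1/2}B(t/\sqrt n)$, uniformly in $t\le n^{1/6}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V_k(R)$ be the measure of the $k$-th cylinder of radius $R$. Differentiating $V_k(R_k(t))=\Phi(t)$ twice gives
\[
g_k=\Big(R-\frac{k-1}R\Big)\frac{\varphi(t)}{V_k'(R)}-t,\qquad R=R_k(t).
\]
Part 2 follows, because $V_n/V_n'\sim R/n$ as $R\to0$ and $\varphi(t)/\Phi(t)\sim|t|$. For $k=1$, put $h=\varphi/(1-\Phi)$. Then $g_1=h(t)\big(R/h(R)-t/h(t)\big)$. Since $x/h(x)=1-x^{-2}+3x^{-4}+O(x^{-6})$ and $R^2-t^2\to2\log2$, part 1 follows.

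For part 3, let $a=\sqrt{n-1}$ and write $R_n(t)=a\,\Theta(w(t)/a)$. Then $w$ is the increasing map which transports the one-dimensional Gaussian measure onto $e^{-P(w)}dw$, where
\[
P(w)=w^2/2-\log\Theta'(w/a)+\mathrm{const}.
\]
Uniformly on $\R$ we have $P''=1+O(1/n)$. Caffarelli's contraction theorem \cite{Ca}, applied to $w$ and to its inverse, gives $(\sup P'')^{-1/2}\le w'\le(\inf P'')^{-1/2}$. So $w'=1+O(1/n)$.

From $\varphi=e^{-P(w)}w'$, the function $G:=w''/w'$ equals $P'(w)w'-t$. It therefore grows at most linearly, and
\[
\big(Ge^{-P(w)}\big)'=e^{-P(w)}\big(P''(w)\,w'^2-1\big)=O(\varphi(t)/n).
\]
Integrating from $-\infty$ when $t\le0$, and from $+\infty$ when $t>0$, gives $G=O(1/n)$. In particular $P'(w(0))=O(1/n)$, so $w(0)=O(n^{-1/2})$. The claim now follows from $g_n=a^{-1}B(w/a)\,w'+G$.
\end{proof}

\subsection{Small measure}

\begin{lem}\label{lem:LD}
If $n\to\infty$ and $-t/\sqrt n\to U_0\in(0,\infty)$, then $\liminf\sqrt n\,\Delta_n(t)\ge B(-U_0)$.
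\end{lem}

\begin{proof}
For $U>0$ and $\eta\in(0,1]$, let $y\in(0,1)$ solve $y-1-\log y=U^2\eta$. Put
\[
q_0=\frac{(1-y)^2}{1+y},\qquad q=U^2(1-\eta)+q_0,\qquad b(U,\eta)=\frac Uq-\frac1U .
\]
Direct calculation gives
\[
b(U,1)=B(-U),\qquad b_\eta=\frac{U^3}{q^2}\,\frac{1-y}{(1+y)^2},\qquad \eta-Ub\rho^2=\frac{q_0}q .
\]
Moreover $b\to0$ as $\eta\to0$. Thus $b$ is positive, increasing and convex in $\eta$.

Fix $\eps>0$ and $\theta\in C_c^\infty((0,\infty))$ with $0\le\theta\le1-\eps$ and $\theta(U_0)=1-\eps$. In Proposition \ref{prop:comp}, take
\[
\Psi=n^{-1/2}\big(\theta(U)\,b(U,\eta)-\eps\big),\qquad U=-t/\sqrt n,\qquad \beta=1/n,
\]
where $\theta b$ is read as $0$ for $U\le0$. On $\{\Psi>0\}$, the pair $(U,\eta)$ stays in a fixed compact subset of $(0,\infty)\times(0,1]$. There $m\le(1-\eps)n^{-1/2}b_\eta+1/n$, $c_1=O(1/n)$ and $c_2=O(n^{-1/2})$. So $E=o(1)$ by \eqref{eq:op}.

To bound $\tr A^{3/2}$, put $y_i=1-|t|\alpha_i$. The measure $\gamma$ conditioned on $K$ has relative entropy $-\log\Phi(t)=t^2/2+O(\log n)$ with respect to $\gamma$. This is at least the relative entropy of the Gaussian measure with the same mean and covariance. By \eqref{eq:cov}, we obtain
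\[
\frac1n\sum_i(y_i-1-\log y_i)\le U^2\eta+o(1).
\]
On $(0,1]$, the quantity $(1-y)^{3/2}$ is an increasing concave function of $y-1-\log y$, since its derivative with respect to that variable is $\frac32y(1-y)^{-1/2}$. By Jensen's inequality,
\[
\tr A^{3/2}\le n|t|^{-3/2}\big((1-y)^{3/2}+o(1)\big).
\]
Hence $\sqrt m\,\tr A^{3/2}\le\sqrt{1-\eps}\,q_0/q+o(1)$, whereas $\eta-t_-\Psi\rho^2\ge q_0/q$. So \eqref{eq:test} holds for large $n$. Evaluate $\Psi$ at $\eta=1$ and let $\eps\to0$.
\end{proof}

\subsection{Large measure}

\begin{lem}\label{lem:slab}
If $T/n^{1/6}\to+\infty$, then $\liminf T^3\Delta_n(T)\ge2\log2$.
\end{lem}

\begin{proof}
With $\rho=\sqrt{1-\eta}$, let
\[
S(\eta)=2\log2-(1+\rho)\log(1+\rho)-(1-\rho)\log(1-\rho)=2\log2-\sum_{k\ge1}\frac{(1-\eta)^k}{k(2k-1)} .
\]
Then $S(0+)=0$, $S'>0$, $S''<0$ and $S'-2\rho^2S''=1/\eta$. Fix $\eps>0$ and $\theta\in C_c^\infty((0,\infty))$ with $0\le\theta(s)\le(1-\eps)s^{-3}$ and $\theta(1)=1-\eps$. In Proposition \ref{prop:comp}, take
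\[
\Psi=T^{-3}\big(\theta(t/T)\,S(\eta)-\eps\big),\qquad \beta=T^{-4}.
\]
On $\{\Psi>0\}$ we have $t\asymp T$, and $\eta$ is bounded away from $0$. There $m\le(1-\eps)/(t^3\eta)+T^{-4}$, $c_1=O(T^{-4})$ and $c_2=O(T^{-3})$. So $E=O(1/T)$ by \eqref{eq:op}. Condition \eqref{eq:test}, and with it the lemma, will therefore follow from
\begin{equation}\label{eq:slab}
\tr A^{3/2}\le(t\eta)^{3/2}+o(t^{3/2}).
\end{equation}

Let $M\to\infty$ so slowly that $M\le t$ and $n^{1/4}M^{3/4}=o(t^{3/2})$. By \eqref{eq:huber}, the eigenvalues $\alpha_i\le M/t$ satisfy $\sum\alpha_i^2\le CM$. By H\"older's inequality they contribute $o(t^{3/2})$ to $\tr A^{3/2}$. Again by \eqref{eq:huber}, there are at most $1+Ct^2/M$ other eigenvalues. Let $\Pi$ be the orthogonal projection onto the span of their eigenvectors and $\xi$. Its rank is $k=o(t^2)$.

For $0<a<1$, Jensen's inequality gives
\[
\frac a2\,\E\big[\,|\Pi x|^2\;\big|\;x\notin K\big]\le\log\frac1{1-\Phi(t)}+\frac k2\log\frac1{1-a}.
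\]
So this conditional expectation is at most $(1+o(1))t^2$. By \eqref{eq:A} and the bound $1-\Phi(t)\le\varphi(t)/t$,
\[
\tr(\Pi A)+t\rho^2=\frac1{\varphi(t)}\int_{K^c}(|\Pi x|^2-k)\,d\gamma\le(1+o(1))\,t .
\]
Thus the eigenvalues exceeding $M/t$ have sum at most $t\eta+o(t)$, which proves \eqref{eq:slab}.
\end{proof}

\subsection{Conclusion of the proof}

For symmetric $K$, even and odd variations are $D$-orthogonal, and $\ell$ vanishes on the odd ones. So only even $\zeta$ matter in \eqref{eq:gdef}. The theorem of Eskenazis and Moschidis \cite{EM}, recalled in the Introduction, then gives $p(K)\ge1/n$. For $t<0$ we have $|t|\le\varphi(t)/\Phi(t)\le|t|+1/|t|$, and hence
\begin{equation}\label{eq:EM}
\Delta_n(t)\ge\frac{|t|}n-\frac1{|t|}.
\end{equation}

The lower bound in part 1 follows from Theorem \ref{thm:main} when $t\ge-2\sqrt n$, and from \eqref{eq:EM} otherwise. For large $n$, the upper bound follows from Lemma \ref{lem:models}, using the ball when $t\le n^{1/6}$ and the slab otherwise. For each of the finitely many remaining $n$, it follows from parts 1 and 2 of that lemma and continuity in $t$.

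In part 2, the case $t/n^{1/6}\to+\infty$ is Lemma \ref{lem:slab} combined with Lemma \ref{lem:models}. In the other case we may assume, passing to a subsequence, that $-t/\sqrt n\to U_0\in[0,\infty]$. The lower bound matching Lemma \ref{lem:models} is then given by Theorem \ref{thm:main} if $U_0=0$, by Lemma \ref{lem:LD} if $0<U_0<\infty$, and by \eqref{eq:EM} if $U_0=\infty$. \qed

\section{Concluding Remarks}\label{sec:remarks}

\subsection{Sharpness of Theorem \ref{thm:main}}

Fix $t\in\R$ and $b\ge0$. Let $K_s$ be the ball of radius $R+s$ centered at $c_s=(1-s/R)c$, where $|c|^2=bn$ and $R$ is chosen so that $\gamma(K_0)=\Phi(t)$. These balls form a Minkowski segment. The variable $|x-c_s|^2$ has mean $n+|c_s|^2$, variance $\sigma_s^2=2n+4|c_s|^2$ and third cumulant $8n+24|c_s|^2$. By the Edgeworth expansion, uniformly in $|s|\le1$,
\[
u(s):=\Phi^{-1}(\gamma(K_s))=z_s-\frac{8n+24|c_s|^2}{6\sigma_s^3}(z_s^2-1)+O(1/n),\qquad z_s=\frac{(R+s)^2-n-|c_s|^2}{\sigma_s}.
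\]
Expanding in $s$ and using $R^2=(1+b)n+O(\sqrt n)$, we find $u(s)=t+u_1s-\frac12u_2s^2+O(1/n)$. Here $u_1$ has a positive limit, and
\[
\frac{u_2}{u_1^2}\sim\frac{\frac43(1+3b)-(1+4b)}{\sqrt{2n}\,(1+2b)^{3/2}}=\frac{(1+2b)^{-3/2}}{3\sqrt{2n}} .
\]
The linear part of $|x-c_s|^2$ carries asymptotically a fraction $2b/(1+2b)$ of its variance. So $\eta(K_s)\to1/(1+2b)$ by the central limit theorem.

Now $u''\le-g(K_s)(u')^2$ by \eqref{eq:gdef}, and $u'-u_1\to0$ locally uniformly by concavity. Taking second differences on an arbitrarily short fixed interval around $0$, we find in it some $s$ with
\[
g(K_s)\le(1+o(1))\,\frac{\eta^{3/2}}{3\sqrt{2n}} .
\]
Thus neither the constant nor the powers of $n$ and $\eta$ in the leading term can be improved.

The order of $t_+^3$ is optimal by Lemma \ref{lem:models}. For $t<0$ and $\rho>0$, testing \eqref{eq:gdef} with the translation along $\xi$ and using \eqref{eq:cov} gives $g(K)\le1/(\rho^2|t|)$. Taking balls with $\rho=1/2$ and $t\to-\infty$ shows that the order of $t_-$ is optimal too.

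\subsection{What remains of the symmetric conjecture}

The exact identity \eqref{eq:conj} remains open. Even its asymptotic form is not settled here when $t\asymp n^{1/6}$, which is where $g_1$ and $g_n$ cross. In that window the two terms of \eqref{eq:32} have the same order, and we obtain \eqref{eq:conj} only up to the universal factor of Theorem \ref{thm:sym}.

\end{document}
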